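# A short computation of HOD in $M_n(x)[g]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Sargsyan computed $\mathrm{HOD}^{M_n(x)[g]}$ for a cone of reals $x$, assuming $\boldsymbol\Pi^1_{n+2}$-determinacy. We give a short proof of their theorem, for all $n$ and under the same hypothesis. We represent the relevant part of the direct limit $M_\infty$ as an ultraproduct formed with ordinal definable functions. Its iteration maps are then given by composition of functions. This removes $s$-iterability and the internal covering systems from the analysis.

## 1. Introduction

Fix $n<\omega$ and assume $\boldsymbol\Pi^1_{n+2}$-determinacy. By [MSW], $M_{n+1}^\#(z)$ exists for every real $z$ and is iterable for countable stacks of countable trees (for stacks, see [MSW, §1.2]). This is our only use of determinacy.

Let $\Sigma$ be the strategy of $M_{n+1}$. An *iterate* is the last model $Q$ of a countable non-dropping stack of countable normal trees on $M_{n+1}$, played by $\Sigma$ and acting below the least Woodin cardinal. We write $\delta^Q$ for the least Woodin cardinal of $Q$ and $\kappa^Q$ for the next inaccessible. The corresponding lower case letter denotes the initial segment $q=Q|\delta^Q$.

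**Theorem** (Müller–Sargsyan [MS]). *Let $x\geq_T M_{n+1}^\#$, let $\kappa$ be the least inaccessible of $M_n(x)$, and let $g$ be $\mathrm{Col}(\omega,{<}\kappa)$-generic over $M_n(x)$. Let $M_\infty$ be the direct limit of the iterates $Q$ with $q\in M_n(x)|\kappa$, and put $\delta_\infty=\delta^{M_\infty}$ and $\kappa_\infty=\kappa^{M_\infty}$. Let $\Lambda$ be the restriction of $\Sigma$ to the correctly guided finite stacks on $M_\infty|\delta_\infty$ that lie in $M_\infty|\kappa_\infty$. Then*
$$\mathrm{HOD}^{M_n(x)[g]}=M_n(M_\infty|\kappa_\infty,\Lambda).$$
*This model has the same $V_{\delta_\infty}$ as $M_\infty$, and it satisfies GCH.*

Our $M_\infty$ is the $\hat{\mathcal M}_\infty$ of [MS], where the limit is taken over a cofinal subfamily.

### Previous proofs

The case $n=0$ is due to Woodin [StW]. Schlutzenberg gives a streamlined account in [S2, §2], and [SSS, §2] gives an abstract version of the method. The only proof for all $n$ that I know is the one in [MS], which builds on [Sa].

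All these treatments cover the true direct limit system by an internal one. The internal system consists of hulls $H^P_s$ of "$s$-iterable" premice, for finite sets of ordinals $s$, and one must prove that the two systems have the same limit. The proof in [MS] also uses core models, backgrounded constructions, $\mathcal P$-constructions, Usuba's theorem on common grounds, Boolean-valued comparison, and the computation of $\delta_\infty$.

### What is new

The proof below dispenses with these tools. It rests on three observations.

1. The single ordinal $i(\gamma)$ determines an iteration map $i$ below $\gamma$ (Lemma 2). This replaces $s$-iterability.
2. One symmetric comparison produces a definable cone filter that concentrates on true iterates (Lemma 3). This replaces the several direct limit systems and the proofs that they agree.
3. $M_\infty|\kappa_\infty$ is the ultraproduct by this filter, formed with ordinal definable functions. Its iteration maps have the form $[f]\mapsto[f\circ e]$ (Lemmas 5 and 6). This puts $M_\infty|\kappa_\infty$ and $\Lambda$ into HOD together.

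No lemma of [MS], [Sa] or [StW] is assumed, but several ideas are borrowed. The overall plan, stopping comparisons at maximal trees, and the identity in Lemma 6(b) are Woodin's. Finishing with Vopěnka's theorem follows [MS]. The combinatorics of Lemma 2 comes from the Martin–Steel branch uniqueness argument, and a similar calculation appears in [S3, §2]. Lemma 1 is essentially folklore; for part (b), compare [SWa, §3].

## 2. Standard facts

We use Mitchell–Steel premice, comparison, and Woodin's extender algebra as in [St]. The letters $a,b,c$ denote bounded subsets of $\omega_1^V$. Premice and tuples are identified with their canonical codes. As usual, results about mice are used in their relativized form, for mice over such sets.

Equality of models means equality of universes. Definability *in* a model does not allow its extender sequence as a predicate. All generics are taken in $V$. This is harmless, since $\mathrm{HOD}^{M_n(x)[g]}$ does not depend on $g$.

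Let $\lambda_a$ be the supremum of the first $\omega$ inaccessibles of $M_n(a)$ above $\sup a$, and put
$$S(a)=M_n(a)|\lambda_a .$$
Let $\mathrm{Lp}_n(a)$ be the union of the levels of $M_n(a)$ that project to $a$. No extender overlaps a cardinal in $(\sup a,\lambda_a]$, so $S(a)$ is obtained by iterating $\mathrm{Lp}_n$.

A *small extension* of $M_n(a)$ is a generic extension by a poset in $S(a)$, possibly trivial. Its elements of rank less than $\lambda_a$ are called *small*.

**(F1) Forcing** [J]. Collapse posets are homogeneous. Thus a set of ordinals definable in a collapse extension from ground model parameters lies in the ground model. If $\kappa$ is inaccessible in $N$, then a poset of size less than $\kappa$ followed by $\mathrm{Col}(\omega,{<}\kappa)$ is equivalent to $\mathrm{Col}(\omega,{<}\kappa)$. A $\mathrm{Col}(\omega,{<}\kappa)$-extension of $N$ is also one of $N[z]$, for each of its reals $z$.

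We also use the Laver–Woodin theorem [L], [FHR]. One fixed formula defines any ground $N$ in its extension from $V_{\theta+1}^N$, where $\theta$ is any successor cardinal above the size of the poset.

**(F2) Reorganizing mice** [SchSt]. Let $\eta\in(\sup a,\lambda_a]$ be a cardinal of $M_n(a)$, and let $G$ be generic for a poset in $M_n(a)|\eta$. Then
$$M_n(a)[G]=M_n(M_n(a)|\eta,G).$$
Two base structures that are definable over each other give the same model. If $n\geq1$, collapsing the least Woodin cardinal of $M_n(a)$ gives a model $M_{n-1}(y)$ with $y$ a real. The same holds after a countable non-dropping iteration below that cardinal.

**(F3) Definability of the extender sequence** [S1, Theorem 1.1]. The extender sequences of $M_n(a)$ and $S(a)$ are uniformly definable over their respective universes from $\mathrm{Lp}_n(a)$. For $M_n$ this goes back to Steel. (The $(\omega_1+1)$-iterability assumed in [S1] holds inside $M_n(y)$, for a real $y$ coding $M_n^\#(a)$, and the conclusion is absolute.)

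**(F4) Q-structures** [St, §6], [MSW, §2]. Let $T$ be a normal tree of limit length on a sound premouse, with common part $M(T)$. A cofinal wellfounded branch is *$l$-guided* if its Q-structure exists and is an initial segment of $M_l(M(T))$. There is at most one such branch. By Shoenfield absoluteness and homogeneity, it lies in every inner model containing $T$ and the Q-structure. A tree is *$l$-guided* if it uses such a branch at each limit stage.

Let $n\geq 1$, and let $K$ be a countable sound $n$-small $b$-premouse projecting to $b$. Then $K$ is a level of $M_n(b)$ if and only if it has no *bad tree*. A bad tree is a countable putative $(n-1)$-guided tree that either has an illfounded last model, or has limit length and no $(n-1)$-guided branch.

**(F5) Iterates.** Every iterate satisfies $Q=M_n(q)$. By the Dodd–Jensen lemma [St, §4.2], the iteration map $i_{PQ}$ does not depend on the stack leading from $P$ to $Q$. It is continuous at $\delta^P$.

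For $u\in M_{n+1}|\kappa^{M_{n+1}}$, let $u^Q$ be its image in $Q$. The ordinals $\gamma^Q$ with $\gamma<\delta^{M_{n+1}}$ are cofinal in $\delta^Q$. Every element of $Q|\kappa^Q$ has the form $u^Q(\xi)$ with $\xi<\delta^Q$.

Since $M_{n+1}^\#$ is sound, each such $u$ is definable over the premouse $M_{n+1}$ from finitely many of the indiscernibles
$$\Gamma=\{\aleph_1^V,\aleph_2^V,\dots\}.$$
Our iteration maps fix these ordinals. So the same definition gives $u^Q$ over every iterate $Q$.

**(F6) The Q-structure description of $\Sigma$.** From now on, *guided* means $n$-guided. Call a passive premouse $p$ of height $\delta$ *full* if $\delta$ is Woodin in $M_n(p)$ and $p$ has universe $V_\delta^{M_n(p)}$. A guided tree $T$ of limit length is *maximal* if $M(T)$ is full.

If $Q$ is an iterate, then every countable putative guided tree $T$ on $q$ is by $\Sigma$ and satisfies the following.

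* **(C1)** If $T$ has limit length and is not maximal, then it has a guided branch.
* **(C2)** If $T$ has a last model $K$, then $K$ is wellfounded. A passive initial segment $K\|\eta$ is full if and only if it equals $K$ and the main branch does not drop.

If $T$ is maximal, then $\Sigma(T)$ does not drop and its model is $M(T)$. The reason for these facts is that a Q-structure for $\eta$ in an $(n+1)$-small mouse is $n$-small above $\eta$, and only the non-dropping images of $\delta^Q$ lack Q-structures.

## 3. Two preliminary lemmas

**Lemma 1.** *Let $U=M_n(a)[G]$ be a small extension, and let $b\in U$ be small.*

*(a) $\lambda_b\leq\lambda_a$, $S(b)\in U$, and $S(b)$ is definable in $U$ from $b$.*

*(b) If $a,G\in S(b)$, then $U=M_n(b)$. In particular, $U=M_n(a,G)$.*

*(c) $M_n(a)$, with its extender sequence, is definable in $U$ from $a$.*

*The defining formulas depend only on $n$.*

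*Proof.* (a) By (F2) we may take $G$ trivial. It suffices to show that $\mathrm{Lp}_n(b)$ is in $U$ and is uniformly definable there. For then $U$ can iterate this operation. The inaccessibles of $U$ are inaccessible in the resulting stack, so the stack reaches $S(b)$ by height $\lambda_a$.

We use induction on $n$. The case $n=0$ is clear. Let $n\geq1$, and let $\delta$ be the least Woodin cardinal of $U$. By genericity iteration, any given real lies in a model $U'[h]$, where $U\to U'$ is an iteration above $\lambda_a$ and $h$ collapses the image of $\delta$. By (F2), (F4) and induction, every such $U'[h]$ contains and recognizes the $(n-1)$-guided branches of its small trees. This includes the case $U'=U$.

It follows by elementarity and homogeneity that a small $K\in U$ has a bad tree if and only if $\mathrm{Col}(\omega,\delta)$ forces over $U$ that it has one. Thus $U$ recognizes those levels of $M_n(b)$ projecting to $b$ which it contains.

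It contains all of them. Given such a level $K$, choose $U'[h]$ containing a real that codes $K$. There $K$ is $(\omega_1+1)$-iterable, by $(n-1)$-guided branches. By comparison, it is the only such sound $b$-premouse of its height that projects to $b$. So $K\in U'$ by homogeneity. By soundness $K$ is small, so $K\in U$.

(b) By (F2), $U=M_n(c)$, where $c=(M_n(a)|\eta,G)$ for some $\eta<\lambda_a$. Part (a), applied in $M_n(b)$, gives $c\in S(b)$. Applying (a) in both directions now shows that $S(b)$ and $S(c)$ have the same universe. By (F3), each is definable over the other. So (F2) gives
$$M_n(b)=M_n(S(b))=M_n(S(c))=U.$$

(c) The Laver–Woodin formula defines the universe of $M_n(a)$ from $V_{\theta+1}\cap S(a)$, for all sufficiently large successor cardinals $\theta<\lambda_a$. Then (F3) recovers the extender sequence. By (a), $S(a)$ is definable from $a$. ∎

A *path* from $p$ to $q$ is a finite stack of countable guided trees, starting at $p$ and ending at $q$. Each tree $T$ in it either reaches the next model without dropping, or is maximal and has $M(T)$ as the next model. Thus a path omits the cofinal branches of its maximal trees. By Lemma 1(a), small extensions recognize their small paths.

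If $P$ is an iterate and $\sigma$ is a path from $p$ to $q$, then $Q=M_n(q)$ is an iterate by (F6). Filling in the omitted branches by $\Sigma$ gives the map $i_\sigma=i_{PQ}$.

In these terms, $\Lambda$ has the following description. Its arguments are the pairs $(\sigma,T)\in M_\infty|\kappa_\infty$ such that $\sigma$ is a path from $M_\infty|\delta_\infty$ and $T$ is a guided tree of limit length on the end of $\sigma$. Its value is the branch of $T$ chosen by $\Sigma$.

**Lemma 2.** *Let $P$ be an iterate, $\sigma$ a path from $p$, and $\gamma<\delta^P$. From $\sigma$ and the ordinal $\eta=i_\sigma(\gamma)$, an absolute procedure computes $\gamma$ and the maps $i_\tau{\restriction}(\gamma+1)$ for all initial subpaths $\tau$ of $\sigma$, including $\sigma$ itself. From $\sigma$ and $i_\sigma[\delta^P]$, it computes all the omitted branches.*

*Proof.* Let $T$ be the last tree of $\sigma$, with its $\Sigma$-branch appended if it is maximal. Let $\theta$ be its last index, and write $\nu_\alpha=\nu(E^T_\alpha)$. The ordinals $\nu_\alpha$ increase. Extenders along a branch do not overlap, so the range of $i^T_{0\theta}$ misses $[\mathrm{crit}(E^T_\beta),\nu_\beta)$ whenever $\beta+1\leq_T\theta$.

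Let $\alpha$ be least with $\eta<\nu_\alpha$, and let $\alpha=\theta$ if there is none. In the maximal case $\alpha<\theta$, since $\eta<\delta(T)$. We claim that $\alpha\leq_T\theta$ and that $i^T_{\alpha\theta}$ is the identity on $\eta+1$.

Suppose $\alpha<\theta$. Let $\beta+1$ be the first node of the main branch greater than $\alpha$, and let $\varepsilon\leq\alpha$ be its $T$-predecessor. Since $\eta<\nu_\beta$ and $\eta$ is in the range of $i^T_{0\theta}$, we have
$$\eta<\mathrm{crit}(E^T_\beta)<\nu_\varepsilon .$$
So $\varepsilon=\alpha$ by minimality, and the claim follows.

Hence $\bar\eta=(i^T_{0\alpha})^{-1}(\eta)$ is the preimage of $\eta$ under $i^T_{0\theta}$, and the two maps agree on $\bar\eta+1$. Finding $i^T_{0\alpha}$ did not use the omitted branch. Now repeat with $\bar\eta$ and the preceding tree.

Finally, let $\gamma$ range over $\delta^P$. By continuity, the nodes $\alpha$ found in each maximal tree are cofinal in its omitted branch. ∎

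## 4. The cone filter

Consider a model $W=M_n(b)[h]$, where $\kappa$ is the least inaccessible of $M_n(b)$ above $\sup b$ and $h$ is $\mathrm{Col}(\omega,{<}\kappa)$-generic. We call any $b$ that presents $W$ in this way a *base* of $W$. Put
$$\mathcal F=\{q\in \mathrm{HC}^W : q=Q|\delta^Q\text{ for an iterate }Q\}.$$
We call $W$ a *collapse model* if $\mathcal F\neq\emptyset$. The model $M_n(x)[g]$ of the theorem is one. In this section and the next, $W$ is any collapse model.

Being a base is definable in $W$. Indeed, $\kappa=\omega_1^W$. By Lemma 1(b), a set $b\in\mathrm{HC}^W$ is a base exactly when $\kappa$ is the least inaccessible of $S(b)$ above $\sup b$ and $\mathcal P(\kappa)^W\subseteq S(b)[h]$ for some $S(b)$-generic $h\in W$.

A *candidate* is a full premouse $p\in \mathrm{HC}^W$ such that (C1) and (C2) hold for all putative guided trees on $p$ in $\mathrm{HC}^W$. Write $p\leq q$ if $\mathrm{HC}^W$ contains a path from $p$ to $q$. Let $\mathcal G$ be the set of candidates that are bases. By Lemma 1 and (F4), these notions are definable in $W$ without parameters. By (F6), $\mathcal F$ is an upward closed set of candidates.

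**Lemma 3.** *Let $b$ be a base, $N=M_n(b)$ and $W=N[h]$. Let $X=\mathrm{HC}^{N[h\restriction\alpha]}$, where $\alpha<\kappa$ is a sufficiently large successor ordinal. Then there is $q\in N\cap\mathcal F\cap\mathcal G$ such that:*

*(i) $p\leq q$ for every candidate $p\in X$, by a path that lies in $N$ if $p$ does;*

*(ii) every real in $X$ is generic over $Q$ for the extender algebra at $\delta^Q$.*

*Proof.* Take $\alpha>\sup b$ so large that $X$ meets $\mathcal F$. Work in $W$, where $X$ is countable.

First compare all candidates in $X$ simultaneously, by least disagreement and using guided branches. Stop when no disagreement remains or some tree becomes maximal. By (C1) and (C2), we can continue until then. No current model is a proper initial segment of another. Such a model would be sound, hence reached without a drop, hence full, contrary to (C2).

If some tree $T$ becomes maximal, then by (C2) each other tree either is maximal with the same common part or ends in $M(T)$ without a drop. If no disagreement remains, then the last models are equal. As in every comparison, some main branch does not drop. So the common model is full, and by (C2) no main branch drops. In both cases we have paths from all the candidates in $X$ to a single $r$. Since $X$ meets $\mathcal F$, we have $r\in\mathcal F$.

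Next run the genericity iteration of $r$, using guided branches. At each step use the least extender that induces an axiom violated by some real in $X$. Stop when there is no such extender or the tree becomes maximal. As usual, this tree is normal and does not drop. Let $q$ be its last model or its common part, respectively. In either case no extender of $q$ induces a violated axiom, so (ii) holds.

Both processes stop before stage $\kappa$. To see this, choose $\beta<\kappa$ such that $X$ is countable in $N'=N[h{\restriction}\beta]$. By homogeneity, the initial segments of the processes lie in $N'$. The usual reflection arguments [St, Theorem 3.11 and §7.2], run in $N'$, show that neither process can pass stage $\omega_1^{N'}<\kappa$.

The construction uses no enumeration of $X$. So $q$ is definable in $W$ from $X$, and the path from $p$ to $q$ is definable from $X$ and $p$. Moreover, $X$ is definable in $N[h{\restriction}\alpha]$. Two applications of homogeneity give $q\in N$ and (i).

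Finally, let $y\in X$ be a real coding $b$ and $h{\restriction}\alpha$. By (ii) and Lemma 1(b),
$$Q[y]=M_n(q,y)=N[h{\restriction}\alpha].$$
Hence $\kappa^Q=\kappa$, and by (F1), $W$ is a $\mathrm{Col}(\omega,{<}\kappa)$-extension of $Q$. So $q\in\mathcal G$. ∎

The sets $X$ exhaust $\mathrm{HC}^W$. So the candidates are directed, and $\mathcal F\cap\mathcal G$ is cofinal among them. Say that a property holds for *almost all* $q$ if it holds for all $q\in\mathcal G$ above some candidate. This gives a proper filter that is definable in $W$ without parameters. Almost all $q$ belong to $\mathcal F$.

Let $M_\infty$ be the direct limit of the iterates $Q$ with $q\in\mathcal F$, and let $j_q:Q\to M_\infty$ be the limit maps. Since $\mathcal F$ is countable in $V$, the limit can be taken along a cofinal $\omega$-chain. So $M_\infty$ is itself an iterate.

By Lemma 3, for any base $b$, the models and paths lying in $M_n(b)|\kappa$ form a cofinal directed subsystem. In particular, for $W=M_n(x)[g]$ this is the $M_\infty$ of the theorem.

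**Lemma 4.** *Let $\gamma<\delta^{M_{n+1}}$. There are two formulas with parameters in $\Gamma$ such that the following holds in every collapse model $W$. If $q\in\mathcal F$ and $\sigma\in\mathrm{HC}^W$ is a path from $q$, then the first defines $i_\sigma{\restriction}\gamma^Q$ from $\sigma$, and the second defines $j_q{\restriction}\gamma^Q$ from $q$.*

*Proof.* Extend $\sigma$ to any path ending at some $r\in\mathcal G$. By Lemma 1(c) and (F5), $\gamma^R$ is uniformly definable from $r$ and parameters in $\Gamma$. Lemma 2 then computes $i_\sigma{\restriction}\gamma^Q$, whichever extension was used. This is the first definition.

Applied to all paths between points above $q$, it defines the directed system of the ordinals $\gamma^R$, for $r\geq q$. The limit map from $\gamma^Q$ in this system is $j_q{\restriction}\gamma^Q$. ∎

## 5. The ultraproduct

Put $m=M_\infty|\delta_\infty$, and let $W'$ be a $\mathrm{Col}(\omega,{<}\kappa_\infty)$-extension of $M_\infty$. Then $W'$ is a collapse model with base $m$, and $m\in\mathcal F^{W'}$. Let $k=j_m^{W'}$ be the map from $M_\infty$ into the direct limit associated with $W'$.

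For $q\in\mathcal F\cap\mathcal G$ and $\vec y\in Q$, homogeneity and the elementarity of $j_q$ give
$$W\models\varphi(\vec y)\iff W'\models\varphi(j_q(\vec y)).\tag{T}$$
Note that $j_q(q)=m$ and that $j_q$ fixes $\Gamma$ pointwise.

Below, OD means ordinal definable in $W$. Let $\mathcal O$ be the set of OD functions $f$ on $\mathcal G$ such that $f(q)\in M_n(q)|\kappa$ for all $q$. When a definition gives such a value only for almost all $q$, we use the value $0$ elsewhere.

**Lemma 5.**

*(a) If $f$ is OD and $f(q)\in Q$ for almost all $q$, then $j_q(f(q))$ has the same value for almost all $q$. We call this value $[f]$.*

*(b) $M_\infty|\kappa_\infty=\{[f]:f\in\mathcal O\}$.*

*(c) The map $f\mapsto[f]$ on $\mathcal O$ is definable in $W$, and $M_\infty|\kappa_\infty$ is a small set of $W$ that belongs to $\mathrm{HOD}^W$.*

*Proof.* (a) Suppose $f(q)$ is the unique $y$ such that $W\models\varphi(q,y,\alpha)$, where $\alpha$ is an ordinal. Choose $p\in\mathcal F$ for which $\alpha^*=j_p(\alpha)$ is least. For $q\geq p$ we have
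$$j_q(\alpha)\leq j_q(i_{PQ}(\alpha))=\alpha^*,$$
so equality holds. By (T), for almost all $q$, the set $j_q(f(q))$ is the unique $y$ such that $W'\models\varphi(m,y,\alpha^*)$.

(b) Clearly $[f]\in M_\infty|\kappa_\infty$ for $f\in\mathcal O$. Conversely, by (F5), any $y\in M_\infty|\kappa_\infty$ has the form $u^{M_\infty}(\xi)$, where $\xi<\gamma^{M_\infty}$ for some $\gamma<\delta^{M_{n+1}}$. For almost all $q$, the ordinal $\xi$ is in the range of $j_q$, and we put
$$f(q)=u^Q\big((j_q{\restriction}\gamma^Q)^{-1}(\xi)\big).$$
By Lemma 1(c), (F5) and Lemma 4, some $f\in\mathcal O$ satisfies this equation for almost all $q$. Then $[f]=y$.

(c) We have $[f]\in[f']$ if and only if $f(q)\in f'(q)$ for almost all $q$. The same holds for equality and for the extender predicate. So $M_\infty|\kappa_\infty$ is the transitive collapse of $\mathcal O$ modulo the cone filter, and $f\mapsto[f]$ is the collapsing map. This structure is definable in $W$, its elements are OD, and its size is at most $(2^\kappa)^W$. ∎

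**Lemma 6.**

*(a) Let $e,f\in\mathcal O$, with $[e]\in\mathcal G^{W'}$ and $[f]<\delta_\infty$. If $\sigma\in M_\infty|\kappa_\infty$ is a path from $m$ to $[e]$, then*
$$i_\sigma([f])=[f\circ e].$$

*(b) If $\xi<\delta_\infty$, then $k(\xi)=j_q(\xi)$ for almost all $q$.*

*Proof.* Let $q\in\mathcal F\cap\mathcal G$, let $\zeta<\delta^Q$, and let $\tau\in Q|\kappa$ be a path from $q$. Choose $\gamma<\delta^{M_{n+1}}$ with $\zeta<\gamma^Q$. The two formulas of Lemma 4 work in both $W$ and $W'$. Applying (T) to them gives
$$j_q(i_\tau(\zeta))=i_{j_q(\tau)}(j_q(\zeta))
\qquad\text{and}\qquad
j_q(j_q(\zeta))=k(j_q(\zeta)).$$
The second equation gives (b), since $\xi$ is in the range of $j_q$ for almost all $q$.

For (a), write $\sigma=j_q(\tau_q)$ for almost all $q$. By (T), $\tau_q$ is a path from $q$ to $e(q)$, and $e(q)\in\mathcal G$. For almost all $q$ we have
$$i_{\tau_q}(f(q))=f(e(q)),$$
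because $j_{e(q)}$ sends both sides to $[f]$. Apply $j_q$ and use the first equation. ∎

## 6. Proof of the theorem

Let $W=M_n(x)[g]$ and $\mathrm{HOD}=\mathrm{HOD}^W$. Let $a$ be the canonical code of $(M_\infty|\kappa_\infty,\Lambda)$.

**Step 1: $a$ is small and belongs to HOD.**

By Lemma 5(c), it suffices to define $\Lambda$ in $W$. Its domain, and its values on non-maximal trees, are definable by Lemma 1(a) and (F4).

Suppose $(\sigma,T)$ is in the domain and $T$ is maximal. By Lemma 3 in $W'$, the path $\sigma^\frown T$ extends to a path $\tau\in M_\infty|\kappa_\infty$ that ends at some $[e]\in\mathcal G^{W'}$. The model $W$ recognizes such paths. Indeed, by (T), $[e]\in\mathcal G^{W'}$ if and only if $e(q)\in\mathcal G$ for almost all $q$.

For any such $\tau$, Lemmas 5(c) and 6(a) define $i_\tau{\restriction}\delta_\infty$ in $W$. Lemma 2 then computes $\Lambda(\sigma,T)$.

**Step 2: every OD set $A\subseteq\delta_\infty$ belongs to $M_n(a)$.**

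By homogeneity, $A\in S(q)$ for all $q\in\mathcal G$. Apply Lemma 5(a) to the constant function with value $A$. This gives $A^*\in S(m)$ such that $j_q(A)=A^*$ for almost all $q$. By Lemma 6(b),
$$A=\{\xi<\delta_\infty:k(\xi)\in A^*\}.\tag{1}$$

Now $S(m)\in M_n(a)$ by Lemma 1(a). By Lemma 3 in $W'$, the map $k{\restriction}\delta_\infty$ is the limit map of the system given by the paths above $m$ that lie in $M_\infty|\kappa_\infty$. The maps of this system are supplied by $\Lambda$. So $k{\restriction}\delta_\infty\in M_n(a)$, and hence $A\in M_n(a)$.

**Step 3: the Vopěnka algebra is coded by an OD subset of $\delta_\infty$.**

Let $B$ be an OD set of reals and let $q\in\mathcal F\cap\mathcal G$. If a real $z\in W$ is generic over $Q$ for the extender algebra, then $W$ is a collapse extension of $Q[z]$. So "$z\in B$" is expressed in $Q[z]$ by a fixed statement about $z$ and ordinals. The extender algebra is complete in $Q$. Hence there is an infinitary formula $\phi\in q$ such that, for all such $z$,
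$$z\in B\iff z\models\phi.$$
Let $f_B(q)$ be the least such $\phi$. This defines $f_B\in\mathcal O$ uniformly from $B$, and $[f_B]\in m$.

Suppose $B\neq B'$, and take $z$ in their symmetric difference. By Lemma 3(ii), $z$ is generic over $Q$ for cofinally many $q\in\mathcal F\cap\mathcal G$. For these $q$ we have $f_B(q)\neq f_{B'}(q)$. So $B\mapsto[f_B]$ is a definable injection into $m$.

Use this injection and the canonical wellorder of $m$ to copy the poset of nonempty OD sets of reals to a poset $\mathbb V$ on a subset of $\delta_\infty$. Let $v\subseteq\delta_\infty$ be an OD code for $\mathbb V$ together with the list of conditions that represent the basic open sets. By Vopěnka's theorem [J, Theorem 15.46], the OD sets containing $x$ give a HOD-generic filter $G\subseteq\mathbb V$. The real $x$ is computed from $v$ and $G$.

**Step 4: if $c\in\mathrm{HOD}$ is small and $v\in M_n(c)$, then $\mathrm{HOD}=M_n(c)$.**

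Put $N=M_n(c)$. By Lemma 1(a), $S(c)\subseteq\mathrm{HOD}$, so $G$ is $N$-generic. We have $x\in N[G]$, and $c,G\in M_n(x)$ by homogeneity. So Lemma 1(b) gives
$$N[G]=M_n(c,G)=M_n(x).$$
Thus $W=N[G][g]$ is a small extension of $N$. By Lemma 1(c), $N$ and its canonical wellorder are definable in $W$ from $c$. Hence $N\subseteq\mathrm{HOD}$.

Conversely, let $Y\in\mathrm{HOD}$ be a set of ordinals. By homogeneity $Y\in M_n(x)=N[G]$, so $Y=\dot Y^G$ for a name $\dot Y\in N$. Some $w\in G$ forces over HOD that $\dot Y=\check Y$. Forcing for atomic formulas is absolute, so
$$Y=\{\xi:w\Vdash\check\xi\in\dot Y\}\in N.$$

**Conclusion.** By Steps 1–3, Step 4 applies to $c=a$. Therefore
$$\mathrm{HOD}^{M_n(x)[g]}=M_n(M_\infty|\kappa_\infty,\Lambda).$$

For the remaining assertions, apply Lemma 4 in $W'$. By homogeneity, $k{\restriction}\xi\in M_\infty$ for each $\xi<\delta_\infty$. By (1), every bounded OD subset of $\delta_\infty$ is then in $M_\infty$. Since $m\in\mathrm{HOD}$, the two models have the same $V_{\delta_\infty}$. In particular, GCH holds in HOD below $\delta_\infty$.

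Step 4 also applies to $c=v$. So $\mathrm{HOD}=M_n(v)$ is a mouse over a subset of $\delta_\infty$, and GCH holds there from $\delta_\infty$ on. ∎
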